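\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage[width=6.4in,height=8.5in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\db}{\overline\partial}
\newcommand{\wi}{\widetilde}
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp equidistribution speed for sequences of line bundles]
{Sharp equidistribution speed for sequences of line bundles on normal complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

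\begin{abstract}
We study how fast the Fubini-Study currents of a sequence of singular Hermitian line bundles on a compact normal space approach the curvature currents. If the curvature is at least $a\omega$ and has mass $A\gg a\gg1$, the worst normalized error on $\cC^2$ forms has order $\log(A/a)/A$. On $\cC^\alpha$ forms, $0<\alpha<2$, it has order $A^{-\alpha/2}$ on curves and $(\log(A/a)/A)^{\alpha/2}$ in dimension at least three. On surfaces at least an iterated logarithm is lost. No domination hypothesis is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This paper is concerned with the equidistribution theorem of Coman, Ma and Marinescu \cite[Theorem 1.1]{CMM} for sequences of singular Hermitian line bundles. We weaken its hypotheses and give a speed of convergence in each dual H\"older norm. We then show that this speed is optimal on every base space, with a gap remaining only for surfaces and test forms less regular than $\cC^2$. The optimal speed turns out to depend on the dimension.

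By Tian's theorem \cite{Ti90}, the normalized Fubini-Study forms of the powers $L^p$ of a positive line bundle converge to its curvature. Shiffman and Zelditch \cite{ShZ99} deduced the equidistribution of zeros of random sections. Singular metrics were treated in \cite{CM15}, arbitrary sequences of line bundles on normal K\"ahler spaces in \cite{CMM}, and the K\"ahler assumption was removed in \cite{CMM2}. The last two papers give no speed for singular metrics. Speeds of order $\log p/p$ on $\cC^2$ forms are known for powers of a line bundle under H\"older type assumptions on the metric \cite{DS06,DMM,CMN}. A related estimate holds for sequences of regular metrics whose normalized curvatures converge uniformly \cite[Theorem 0.4]{CLMM}.

We work under the following assumptions.

\smallskip
(A) $X$ is a compact, irreducible, normal complex space of dimension $n\geq1$ with a Hermitian form $\omega$, for instance a K\"ahler form.

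\smallskip
(B) $(L_p,h_p)$, $p\geq1$, are singular Hermitian holomorphic line bundles on $X$ such that $c_1(L_p,h_p)\geq a_p\omega$ with $a_p>0$. We set
\[
A_p=\int_Xc_1(L_p,h_p)\wedge\omega^{n-1},\qquad \Lambda_p=\log(2+A_p/a_p).
\]

Let $H^0_{(2)}(X,L_p)$ be the space of holomorphic sections which are square integrable for $h_p$ and $\omega^n/n!$. If $\{S^p_j\}$ is an orthonormal basis and $S_j^p=s_j^pe_p$ in a local frame, the Bergman kernel function and the Fubini-Study current are
\[
P_p=\sum_j|S_j^p|^2_{h_p},\qquad \gamma_p=\frac12\,dd^c\log\sum_j|s_j^p|^2,
\qquad\text{where } dd^c=\frac i\pi\,\partial\db .
\]
The theorem of \cite{CMM,CMM2} states that $A_p^{-1}\log P_p\to0$ in $L^1(X,\omega^n)$ and $A_p^{-1}(\gamma_p-c_1(L_p,h_p))\to0$ weakly. It assumes that $a_p\to\infty$. Unless $X$ is a K\"ahler manifold, it also assumes the domination condition $c_1(L_p,h_p)\leq A_pT_0$, for a fixed current $T_0$ with local plurisubharmonic (psh) potentials.

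Following \cite{DS09}, we measure a $(1,1)$ current $T$ by the norms
\[
\|T\|_{-\alpha}=\sup\big\{|\langle T,\theta\rangle|:\ \theta\text{ a smooth $(n-1,n-1)$ form},\ \|\theta\|_{\cC^\alpha}\leq1\big\},\qquad\alpha>0 .
\]
The $\cC^\alpha$ norm is computed from extensions of $\theta$ in a fixed finite family of local embeddings of $X$. The case $\alpha=1$ gives the Kantorovich-Wasserstein distance between currents. Our results are the next three theorems.

\begin{Theorem}\label{T:upper}
Assume (A)-(B). There are constants $a_0,C$ depending only on $(X,\omega)$, and $C_\alpha$ depending also on $\alpha$, such that whenever $a_p\geq a_0$:

\smallskip
(i) $\displaystyle\int_X\big|\log(P_p/a_p^n)\big|\,\omega^n\leq C\Lambda_p$.

\smallskip
(ii) $\displaystyle\frac1{A_p}\|\gamma_p-c_1(L_p,h_p)\|_{-\alpha}\leq C_\alpha\Big(\frac{\Lambda_p}{A_p}\Big)^{\alpha/2}$ for $0<\alpha\leq2$.
\end{Theorem}

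Since $A_p\geq a_p\int_X\omega^n$, the conclusions of \cite{CMM,CMM2} hold as soon as $a_p\geq a_0$ and $A_p\to\infty$, without domination. Some threshold $a_0$ is necessary, see Remark \ref{R:threshold}. On curves the logarithm can be removed for $\alpha<2$.

\begin{Theorem}\label{T:curve}
If $n=1$, then $a_0$ can be chosen so that for $a_p\geq a_0$ and $0<\alpha<2$,
\[
\frac1{A_p}\|\gamma_p-c_1(L_p,h_p)\|_{-\alpha}\leq C_\alpha A_p^{-\alpha/2}.
\]
\end{Theorem}

One might expect the Wasserstein speed $A_p^{-1/2}$ in all dimensions, as for Fekete points of a positive line bundle \cite{LO}. This is false for every $n\geq2$. Let $\cL(a,A)$ be the set of singular Hermitian line bundles $(L,h)$ on $X$ with $c_1(L,h)\geq a\omega$ and $\int_Xc_1(L,h)\wedge\omega^{n-1}\leq A$. Writing $\gamma$ for the Fubini-Study current of $(L,h)$, put
\[
\cE_\alpha(a,A)=\sup_{(L,h)\in\cL(a,A)}\frac1A\,\|\gamma-c_1(L,h)\|_{-\alpha},\qquad\Lambda=\log(2+A/a).
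\]

\begin{Theorem}\label{T:sharp}
Let $(X,\omega)$ satisfy (A) and carry a singular Hermitian line bundle with curvature at least $\omega$. There is $a_1>0$ such that the following hold for all $a\geq a_1$ and $A\geq a_1a$, with implied constants depending only on $X,\omega,\alpha$.

\smallskip
(i) If $\alpha\geq2$, then $\cE_\alpha(a,A)\asymp\Lambda/A$.

\smallskip
(ii) If $0<\alpha<2$ and $n=1$, then $\cE_\alpha(a,A)\asymp A^{-\alpha/2}$.

\smallskip
(iii) If $0<\alpha<2$ and $n\geq3$, then $\cE_\alpha(a,A)\asymp(\Lambda/A)^{\alpha/2}$.

\smallskip
(iv) If $0<\alpha<2$ and $n=2$, then $((\log\Lambda)/A)^{\alpha/2}\lesssim\cE_\alpha(a,A)\lesssim(\Lambda/A)^{\alpha/2}$.
\end{Theorem}

Part (i) shows that Theorem \ref{T:upper}\,(i) is optimal as well. On projective manifolds the lower bounds are attained by smooth metrics (Remark \ref{R:smooth}). We do not know the exact order in case (iv).

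The proof of Theorem \ref{T:upper} combines the peak section method of \cite{D92,CM15,CMM} with a dimension count. For the local lower bound of order $a^n$ on the Bergman function, see B\l ocki and Darvas \cite[Theorem 1.2]{BD} and the references there. The main new ingredients are in the other two proofs. Theorem \ref{T:curve} rests on a reverse mean value inequality for $\log P$, uniform over subharmonic weights (Proposition \ref{P:mean}). Theorem \ref{T:sharp} uses the fact that the Bergman function of a weight with a pole along a dense smooth hypersurface is much larger when the coefficient of the pole is just below $1$ than when it is just above $1$. An extra variable lets us pass from one case to the other on a very short scale.

Section \ref{S:prelim} contains the preliminary estimates. Theorems \ref{T:upper} and \ref{T:curve} are proved in Section \ref{S:upper}, and Theorem \ref{T:sharp} in Section \ref{S:sharp}. In Section \ref{S:zeros} we apply them to zeros of random sections.

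\section{Preliminaries}\label{S:prelim}

We refer to \cite[Section 2]{CMM} for currents and singular metrics on complex spaces. We drop the index $p$ and consider $(L,h)\in\cL(a,A)$ with $a\geq1$, so that $A$ is bounded below. Positive constants $c,C$ never depend on $L,h,a,A$. A weight $\varphi$ of $h$ is defined by $|e|_h=e^{-\varphi}$ in a local frame $e$. Recall that
\begin{equation}\label{e:basic}
\gamma-c_1(L,h)=\tfrac12\,dd^c\log P,\qquad P(x)=\max\{|S(x)|_h^2:\|S\|\leq1\},
\end{equation}
the second formula being valid where $\varphi(x)>-\infty$. For a psh function $\varphi$ on $U\subset\C^n$ and such a point $x$ we set
\[
P^\varphi_U(x)=\sup\Big\{|f(x)|^2e^{-2\varphi(x)}:\ f\in\cO(U),\ \int_U|f|^2e^{-2\varphi}\,dV\leq1\Big\},
\]
where $dV$ is Lebesgue measure. Pointwise estimates are always understood at points where the weights are finite. The Ohsawa-Takegoshi theorem \cite{OT} gives
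\begin{equation}\label{e:OT}
P^\varphi_{B(x,r)}(x)\geq c_nr^{-2n}.
\end{equation}

\subsection{Resolution of singularities}
The space $X$ is Moishezon \cite[Proposition 2.3]{CMM}. So there is a composition of blow-ups $\mu:\wi X\to X$, with $\wi X$ a projective manifold, which is biholomorphic over the complement of an analytic set $Y$ of codimension at least $2$, and such that $\Sigma=\mu^{-1}(Y)$ is a divisor \cite[Theorem 2.1]{CMM2}. For a suitable effective divisor $E$ supported in $\Sigma$, the bundle $\cO(-E)$ has a Chern form which becomes positive after adding a large multiple of $\mu^*\omega$ (see \cite[Lemma 2.2]{CMM}, \cite[Section 2]{CMM2}). Let $\tau$ be a large multiple of the logarithm of the norm of the canonical section of $\cO(E)$, normalized so that $\tau\leq0$. It is quasi-psh and smooth off $\Sigma$, and for some K\"ahler form $\Omega$ on $\wi X$ and some $C_0\geq1$,
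\begin{equation}\label{e:tau}
\mu^*\omega\leq\Omega\leq C_0\,\mu^*\omega+dd^c\tau .
\end{equation}

By normality, sections of $\mu^*L$ descend to $X$. Psh functions on open subsets of $X$ extend across analytic sets of codimension at least $2$, and across hypersurfaces if they are locally bounded above \cite{GR56}. For a current $T$ with local psh potentials we have $\mu_*\mu^*T=T$, and $T\geq a\omega$ if and only if $\mu^*T\geq a\mu^*\omega$.

The next lemma answers the question raised in \cite{CMM} after the proof of Theorem 1.1 there.

\begin{Lemma}\label{L:mass}
There is $C>0$ such that every $(L,h)$ with $c_1(L,h)\geq0$ satisfies
\[
\int_{\wi X}\mu^*c_1(L,h)\wedge\Omega^{n-1}\leq C\int_Xc_1(L,h)\wedge\omega^{n-1}.
\]
If $(L,h)\in\cL(a,A)$, all positive closed currents in $c_1(\mu^*L)$ have mass at most $CA$, and $\dim H^0(X,L)\leq CA^n$.
\end{Lemma}

\begin{proof}
If the inequality fails, there are positive multiples $T_j$ of such pull-backs with $\int T_j\wedge\Omega^{n-1}=1$ and $\int T_j\wedge\mu^*\omega^{n-1}\to0$. A weak limit $T$ has mass $1$ and is supported in $\Sigma$, so it is a nonzero effective real divisor. Its class lies in the finite dimensional real span of the classes $c_1(\mu^*L)$. Hence $T=\mu^*\vartheta+dd^cv$, where $v$ is quasi-psh and $\vartheta$ has smooth local potentials $g$ on $X$. The function $g+v\circ\mu^{-1}$ is pluriharmonic off $Y$. Both it and its negative extend to psh functions across $Y$, so $v$ is bounded. This is impossible, since $T$ is a nonzero divisor.

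The mass on $\wi X$ depends only on the cohomology class, which gives the second assertion. Lelong numbers are bounded by a constant times the mass, so a nonzero section of $\mu^*L$ vanishes to order at most $CA$ at a fixed point. Counting jets at this point bounds the dimension.
\end{proof}

\subsection{$L^2$-estimates and localization}
We use Demailly's theorem \cite[Th\'eor\`eme 5.1]{D82} in the following form. Let $(G,g)$ be a singular Hermitian line bundle on $\wi X$ with $c_1(G,g)+\frac1{2\pi}\operatorname{Ric}_\Omega\geq\epsilon\,\Omega$, where $\epsilon$ is a positive continuous function. If $f$ is a $\db$-closed square integrable $G$-valued $(0,1)$ form, then $f=\db v$ with $\int|v|_g^2\,\Omega^n\leq\int\epsilon^{-1}|f|_g^2\,\Omega^n$.

By a coordinate ball we mean an open set $W\subset\wi X$ identified with the unit ball by coordinates defined near $\overline W$.

\begin{Lemma}\label{L:loc}
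Given a coordinate ball $W$, there are $b\geq1$ and $c>0$ with the following property. Let $B=B(x,r)\subset W$ and $k\geq0$. Suppose that $\mu^*c_1(L,h)+k\,dd^c\tau$ is at least $b\Omega$ on $\wi X$ and at least $br^{-2}\Omega$ on $B$. If $\varphi$ is a weight of $\mu^*h$ on $W$, then
\[
P(\mu(x))\geq c\,e^{2k\tau(x)}P_B^{\varphi+k\tau}(x).
\]
\end{Lemma}

\begin{proof}
Put $g=e^{-2k\tau}\mu^*h\geq\mu^*h$ and $w=(z-x)/r$. Fix a cut-off function $\chi$ in the unit ball, equal to $1$ near $0$. The function $\eta=n\chi(w)\log|w|\leq0$ is supported in $B$ and $dd^c\eta\geq-Cr^{-2}\Omega$. For $b$ large, Demailly's theorem applies to $ge^{-2\eta}$, with $\epsilon\geq r^{-2}$ on the support of $\chi(w)$. Given a square integrable holomorphic section $f$ on $B$, we solve $\db v=f\,\db(\chi(w))$ with
\[
\int_{\wi X}|v|_g^2\,e^{-2\eta}\,\Omega^n\leq C\int_B|f|^2_g\,dV .
\]
Since $|w|^{-2n}$ is not integrable, $v(x)=0$. Thus $S=\chi(w)f-v$ is holomorphic, $S(x)=f(x)$, and the section induced on $X$ has $\|S\|^2\leq C\int_B|f|_g^2\,dV$. Now apply \eqref{e:basic}.
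\end{proof}

\begin{Corollary}\label{C:loc}
Suppose that $\overline W\cap\Sigma=\emptyset$, and identify $W$ with $\mu(W)$. There is $b_1\geq1$ such that if $c_1(L,h)\geq b_1\omega$ on $X$ and $c_1(L,h)\geq b_1r^{-2}\omega$ on $B(x,r)\subset W$, then $P(x)\asymp P^\varphi_{B(x,r)}(x)$.
\end{Corollary}

\begin{proof}
The upper bound for $P$ follows by restricting sections. If $b_1\geq2C_0b$, then \eqref{e:tau} gives $\mu^*c_1(L,h)+b\,dd^c\tau\geq\frac12\mu^*c_1(L,h)+b\Omega$. On $W$ the function $\tau$ is bounded and $\mu^*\omega\asymp\Omega$. So for large $b_1$ the lower bound is Lemma \ref{L:loc} with $k=b$.
\end{proof}

\subsection{Interpolation and regularization}
Let $0<\alpha\leq2$ and $0<r\leq1$. Convolution in charts with an even kernel at scale $r$ associates to a form $\theta$ on $\wi X$ a form $\theta^{(r)}$ with
\begin{equation}\label{e:moll}
\|\theta-\theta^{(r)}\|_{\cC^0}\leq Cr^\alpha\|\theta\|_{\cC^\alpha},\qquad
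\|\theta^{(r)}\|_{\cC^2}\leq Cr^{\alpha-2}\|\theta\|_{\cC^\alpha}.
\end{equation}
This gives the usual interpolation inequality (cf.\ \cite{DS09}).

\begin{Lemma}\label{L:interp}
Let $u\in L^1(\wi X,\Omega^n)$, and suppose that $dd^cu$ is a difference of positive currents of mass at most $M$. Then $\|\mu_*dd^cu\|_{-\alpha}\leq CM^{1-\alpha/2}\|u\|_{L^1}^{\alpha/2}$.
\end{Lemma}

\begin{proof}
Pull-back by $\mu$ is bounded in the $\cC^\alpha$ norms. The claim is thus clear if $\|u\|_{L^1}\geq M$. Otherwise \eqref{e:moll} gives the bound $C(Mr^\alpha+\|u\|_{L^1}r^{\alpha-2})$, and we take $r^2=\|u\|_{L^1}/M$.
\end{proof}

\begin{Lemma}\label{L:reg}
Let $X$ be smooth and $H^0_{(2)}(X,L)\neq0$. If $h_j$ are smooth metrics on $L$ whose weights are psh and decrease to those of $h$, then their curvature and Fubini-Study currents converge weakly to those of $h$.
\end{Lemma}

\begin{proof}
In a local frame $e$ let $K_j(x)=\max\{|(S/e)(x)|^2:\|S\|_{h_j}\leq1\}$, and define $K$ likewise for $h$. Then $K_j$ decreases and $K_j\geq K$. A limit point of the extremal sections at $x$ has norm at most $1$ for every $h_i$, hence for $h$. Thus the potentials $\frac12\log K_j$ decrease to $\frac12\log K$. The assertion on the curvatures is clear.
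\end{proof}

\section{Proofs of Theorems \ref{T:upper} and \ref{T:curve}}\label{S:upper}

We prove both theorems for all $(L,h)\in\cL(a,A)$ with $a\geq a_0$.

\begin{proof}[Proof of Theorem \ref{T:upper}]
{\em Step 1.} We bound $P$ from below. Let $\lambda:\wi X\to[0,1]$ be the smallest eigenvalue of $\mu^*\omega$ with respect to $\Omega$. It is a Lipschitz function. Locally $\lambda\geq\mu^*\omega^n/\Omega^n\geq c|J|^2$, where $J\not\equiv0$ is a maximal minor of the Jacobian of $\mu$ in a local embedding of $X$. Hence $\log\lambda\in L^1(\wi X,\Omega^n)$.

Choose finitely many coordinate balls whose concentric balls of radius $1/2$ cover $\wi X$, and let $b$ be a constant in Lemma \ref{L:loc} valid for all of them. Put $k=4b$ and assume $a\geq2C_0k$. By \eqref{e:tau},
\[
\mu^*c_1(L,h)+k\,dd^c\tau\geq\Big(\frac{a\lambda}2+4b\Big)\Omega .
\]
Fix $c_0\in(0,1/2)$ such that $\lambda\geq\lambda(x)/2$ on $B(x,c_0\lambda(x))$ for all $x$. If $a\lambda(x)^3\geq4b/c_0^2$, Lemma \ref{L:loc} applies with $r^2=4b/(a\lambda(x))$. Otherwise we apply it with $r=1/2$. In both cases $r^{-2}\geq ca\lambda(x)^3$, so \eqref{e:OT} gives
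\begin{equation}\label{e:lower}
u:=\log\frac{P\circ\mu}{a^n}\geq3n\log\lambda+2k\tau-C\quad\text{a.e.\ on }\wi X .
\end{equation}
The right side is a fixed integrable function.

{\em Step 2.} Since $\lambda^n\Omega^n\leq\mu^*\omega^n$, Lemma \ref{L:mass} yields
\[
\int_{\wi X}\lambda^ne^u\,\Omega^n\leq n!\,a^{-n}\dim H^0_{(2)}(X,L)\leq C(A/a)^n.
\]
Now $u^+\leq\log(1+\lambda^ne^u)-n\log\lambda$. By Jensen's inequality and \eqref{e:lower}, we get $\int|u|\,\Omega^n\leq C\Lambda$. This implies (i). Part (ii) follows from \eqref{e:basic} and Lemmas \ref{L:mass} and \ref{L:interp}.
\end{proof}

\begin{Remark}\label{R:threshold}
On a curve of genus at least $2$, take a bundle $G$ of degree one without sections, with a smooth positive metric. Let $L_p=G\otimes\cO(px_0)$, where the second factor has the metric with curvature $p\delta_{x_0}$. Then (B) holds with a constant $a_p>0$ and $A_p\to\infty$, but $H^0_{(2)}(X,L_p)\cong H^0(X,G)=0$.
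\end{Remark}

For Theorem \ref{T:curve} we need the following inequality. Its proof starts with the Cauchy transform of a representing measure, a classical device in approximation theory (see e.g.\ \cite{Br79}). We write $D(y,r)$ for discs in $\C$.

\begin{Proposition}\label{P:mean}
There is an absolute constant $C$ with the following property. Let $\varphi$ be a bounded smooth subharmonic function on a bounded domain $U\subset\C$, and let $P=P_U^\varphi$. If $D(y,2r)\Subset U$, then
\[
\frac1{\pi r^2}\int_{D(y,r)}\log P\,dV\leq\log P(y)+\log\Big(1+\int_{D(y,2r)}P\,dV\Big)+C .
\]
\end{Proposition}

\begin{proof}
By translation and dilation we may assume that $y=0$ and $r=1$. Put $D=D(0,1)$ and $M=\int_{D(0,2)}P\,dV$. Let $K$ be the reproducing kernel of $\mathcal H=\cO(U)\cap L^2(e^{-2\varphi})$, and let $k=K(\cdot,0)/\sqrt{K(0,0)}$, so that $\|k\|=1$. Define
\[
\beta(z)=\int_U\frac{w\,\overline{k(w)}\,e^{-2\varphi(w)}}{w-z}\,dV(w),\qquad v=\log|\beta|+\varphi .
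\]
The function $\beta$ is smooth in $U$, and since $1\in\mathcal H$,
\begin{equation}\label{e:beta}
\beta_{\bar z}=-\pi z\,\overline k\,e^{-2\varphi},\qquad v(0)=-\tfrac12\log P(0).
\end{equation}

For $f\in\mathcal H$, the function $w\mapsto w(f(w)-f(z))/(w-z)$ lies in $\mathcal H$ and vanishes at $0$. It is therefore orthogonal to $k$, that is,
\[
f(z)\beta(z)=\int_U\frac w{w-z}\,f(w)\overline{k(w)}\,e^{-2\varphi(w)}\,dV(w).
\]
Let $z\in D$. Then $|w/(w-z)|\leq2$ for $|w|\geq2$. Taking the supremum over $\|f\|\leq1$ and using $|f|e^{-\varphi}\leq\sqrt P$, we get
\begin{equation}\label{e:Q}
\sqrt{P(z)}\,e^{v(z)}\leq Q(z):=2+2\int_{D(0,2)}\frac{\sqrt P\,|k|\,e^{-\varphi}}{|w-z|}\,dV(w).
\end{equation}
By Fubini's theorem and the Cauchy-Schwarz inequality, $\int_DQ\,dV\leq C(1+\sqrt M)$.

We claim that
\begin{equation}\label{e:sub}
v(0)\leq\frac1\pi\int_Dv^+\,dV+C .
\end{equation}
Fix a smooth convex function $\chi$ with $\chi(s)=0$ for $s\leq-1$ and $\chi(s)=s$ for $s\geq1$. Where $\beta\neq0$ put $q=\beta_{\bar z}/\beta$. There $v_{z\bar z}=\re q_z+\varphi_{z\bar z}\geq\re q_z$. The functions $\chi(v)$ and $\chi'(v)q$ vanish near the zeros of $\beta$, so they are smooth on $U$, and
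\begin{align*}
(\chi(v))_{z\bar z}&\geq\re(\chi'(v)q)_z+\chi''(v)\big(|v_z|^2-\re(v_zq)\big)\\
&\geq\re(\chi'(v)q)_z-\tfrac14\chi''(v)|q|^2 .
\end{align*}
By \eqref{e:beta}, $|q|\leq C|z||k|e^{-\varphi}$ where $v\geq-1$. Consider the function
\begin{equation}\label{e:kappa}
\kappa(z)=\tfrac1\pi\big(|z|^2-1-\log|z|^2\big)\mathbf 1_D(z)\geq0,\qquad
\kappa_{z\bar z}=\tfrac1\pi\mathbf 1_D-\delta_0 .
\end{equation}
Both $|z\kappa_z|$ and $|z|^2\kappa$ are bounded. Multiplying the differential inequality by $\kappa$ and integrating by parts gives
\[
\frac1\pi\int_D\chi(v)\,dV-\chi(v(0))\geq-C\int_D\big(|k|e^{-\varphi}+|k|^2e^{-2\varphi}\big)dV\geq-C .
\]
Since $s\leq\chi(s)\leq s^++1$, this proves \eqref{e:sub}.

By \eqref{e:Q}, $v^+\leq\log(Q+\sqrt P)-\frac12\log P$ on $D$. By Jensen's inequality, the mean of $\log(Q+\sqrt P)$ over $D$ is at most $\frac12\log(1+M)+C$. The proposition now follows from \eqref{e:beta} and \eqref{e:sub}.
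\end{proof}

\begin{proof}[Proof of Theorem \ref{T:curve}]
Here $X=\wi X$ is smooth. The positive current $c_1(L,h)-\frac a2\omega$ lies in a K\"ahler class. By \cite{D92,BK}, the weights of $h$ are therefore decreasing limits of weights of smooth metrics with curvature at least $\frac a2\omega$. By Lemma \ref{L:reg}, after doubling $a_0$, we may assume that $h$ is smooth. By a partition of unity, it suffices to consider a test function $\theta$ with $\|\theta\|_{\cC^\alpha}\leq1$, supported in $D(0,1/4)$ in one of finitely many coordinate discs $W$.

{\em Step 1.} Let $u=\log(P/a)$, let $u_r(y)$ be its mean over $D(y,r)$, and put $l(r)=\log(2+Ar^2)$. We show that
\begin{equation}\label{e:osc}
\int_{D(0,3/8)}|u_r-u|\,dV\leq C\,l(r),\qquad0<r\leq1/8 .
\end{equation}
For $a_0$ large and $|x|\leq3/4$, Corollary \ref{C:loc} gives $cP(x)\leq P_W^\varphi(x)\leq P^\varphi_{D(x,1/4)}(x)\leq CP(x)$. So by Proposition \ref{P:mean},
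\[
u_r(y)-u(y)\leq C+\log\Big(1+\int_{D(y,2r)}P\,dV\Big),\qquad|y|\leq1/2 .
\]
Since $\int_XP\,\omega\leq CA$, Jensen's inequality yields $\int_{D(0,1/2)}(u_r-u)^+dV\leq Cl(r)$. Fix a cut-off function $\chi$ in $D(0,1/2)$ which equals $1$ on $D(0,3/8)$. By Theorem \ref{T:upper}\,(i) and the concavity of the logarithm,
\[
\Big|\int\chi\,(u_r-u)\,dV\Big|=\Big|\int(\chi_r-\chi)\,u\,dV\Big|\leq Cr^2\log(2+A)\leq C\,l(r).
\]
These two bounds imply \eqref{e:osc}.

{\em Step 2.} With $\kappa$ as in \eqref{e:kappa}, the function $\kappa^r(z)=2r^{-2}\kappa(z/r)$ is a radially decreasing probability density. Hence $u*\kappa^r$ is an average of the functions $u_s$, $s\leq r$. Moreover $(u*\kappa^r)_{z\bar z}=2r^{-2}(u_r-u)$. Writing $u=(u-u*\kappa^r)+u*\kappa^r$, we deduce from \eqref{e:osc} that
\[
|\langle dd^cu,g\rangle|\leq C\,l(r)\big(\|g\|_{\cC^2}+r^{-2}\|g\|_{\cC^0}\big)
\]
for all smooth $g$ supported in $D(0,3/8)$.

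Let $r_j=2^{-j}/8$, and let $J\geq0$ be the first index with $r_J\leq A^{-1/2}$. Then $r_J\asymp A^{-1/2}$ and $l(r_j)\leq C(1+J-j)$ for $j\leq J$. Apply the last estimate with $r=r_0$ to $\theta^{(r_0)}$, and with $r=r_j$ to $\theta^{(r_j)}-\theta^{(r_{j-1})}$, $1\leq j\leq J$. For $\theta-\theta^{(r_J)}$ use that $dd^cu$ has total variation at most $CA$. By \eqref{e:moll} and since $\alpha<2$,
\[
|\langle dd^cu,\theta\rangle|\leq CAr_J^\alpha+C\sum_{j=0}^J(1+J-j)\,r_j^{\alpha-2}\leq C_\alpha A^{1-\alpha/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

The upper bounds were proved in Section \ref{S:upper}. For the lower bounds we construct psh functions of logarithmic growth on $\C^n$ and transfer them to $X$.

\subsection{Transfer to $X$}\label{SS:transfer}
By the hypothesis and \eqref{e:tau}, there is a line bundle $H$ on $X$ such that $\mu^*H$ has a metric with curvature at least $2\Omega$. Demailly's regularization \cite{D92} gives a metric with curvature at least $\Omega$ which is smooth outside a proper analytic set. It descends to a metric $h_0$ on $H$ with $c_1(H,h_0)\geq\omega$.

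Since $\mu^*H$ is big, after replacing $(H,h_0)$ by a power we find sections $s_0,\dots,s_n$ of $H$ such that $\zeta=(s_1/s_0,\dots,s_n/s_0)$ gives coordinates at a general point. After an affine change, $\zeta$ defines a coordinate ball $W\Subset X\setminus Y$, and $h_0$ has a smooth weight $\varphi_0$ in the frame $s_0$ near $\overline W$. Let $b_1$ be as in Corollary \ref{C:loc} and put $\rho=\sqrt{b_1/a}$. We take $a_1$ so large that $\rho\leq1/8$.

\begin{Lemma}\label{L:transfer}
Let $\Phi\not\equiv-\infty$ be psh on $\C^n$, with $\Phi\leq d\log^+|\zeta|+O(1)$ for an integer $d\geq1$. There is $(L,h)\in\cL(a,C(d+a))$ with weight $\Phi+\lceil a\rceil\varphi_0$ on $W$, and
\[
P(x)\asymp P^\Phi_{B(x,\rho)}(x)\quad\text{for }|x|\leq1/2 .
\]
The constants do not depend on $\Phi$ or $d$.
\end{Lemma}

\begin{proof}
In a local frame of $H$, the function $\Phi\circ\zeta+d\log|s_0|$ is psh off $\{s_0=0\}$ and locally bounded above. These functions define a metric on $H^d$ with positive curvature current. Let $(L,h)$ be its tensor product with $(H,h_0)^{\lceil a\rceil}$. The mass of $c_1(L,h)$ is at most $\int c_1(\mu^*L)\wedge\Omega^{n-1}\leq C(d+a)$. On $B(x,\rho)$, the function $\lceil a\rceil\varphi_0$ differs by $O(a\rho^2)=O(1)$ from a real affine function, which is pluriharmonic. So the comparison follows from Corollary \ref{C:loc}.
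\end{proof}

Our weights will depend on a large parameter $R$ and will have $d\leq CR^2$. We set $R^2=\varepsilon_0A$, where the constant $\varepsilon_0>0$ is so small that the resulting bundles lie in $\cL(a,A)$ when $A/a$ is large. We also put
\begin{equation}\label{e:ell}
\ell=R\rho/2=\tfrac12\sqrt{\varepsilon_0b_1A/a}\leq R/16 .
\end{equation}
By increasing $a_1$ we make $\ell$ larger than any given constant. Then $\log\ell\asymp\Lambda$.

\subsection{Smooth test forms}
\begin{proof}[Proof of Theorem \ref{T:sharp}\,(i)]
Take $\Phi=R^2\log(1+\max\{|\zeta|^2,1/16\})$. If $|x|\leq1/8$, then $\Phi$ is constant on $B(x,\rho)$, so $P(x)\leq C\rho^{-2n}$. If $3/8\leq|x|\leq1/2$, then $c_1(L,h)\geq cR^2\omega$ on $B(x,1/8)$. Corollary \ref{C:loc} with $r=C/R$ and \eqref{e:OT} then give $P(x)\geq cR^{2n}$.

Fix smooth radial probability densities $f_1,f_2$ supported in this shell and in $B(0,1/8)$, respectively. By Newton's theorem, $f_1-f_2=\Delta\chi$ for a smooth $\chi$ with compact support in $W$. For the fixed form $\theta=\chi\,(dd^c|\zeta|^2)^{n-1}$ we get
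\[
\langle\gamma-c_1(L,h),\theta\rangle=c_n\int(f_1-f_2)\log P\,dV\geq c\log\ell-C\geq c\Lambda.\qedhere
\]
\end{proof}

\subsection{Oscillating test forms}\label{SS:osc}
Let $m=n-1$, and let $N$ be an integer with $2\leq N\leq C\log\ell$, to be chosen below. We use coordinates $(z,t)\in\C^m\times\C$ given by
\[
\zeta=(\zeta',\zeta_n)=(z/R,\sqrt N\,t/R).
\]
The ball $B(x,\rho)$ around $x=(y,t_0)$ becomes the ellipsoid
\[
U_x=\{|z-y|^2+N|t-t_0|^2<4\ell^2\}.
\]
Put $\widehat P(x)=P^\Phi_{U_x}(x)$, computed in these coordinates. Lemma \ref{L:transfer} says that $P\asymp R^{2n}N^{-1}\widehat P$. Let
\[
\Gamma=\{\xi\in4\Z[i]:|\xi|\leq R/(8\sqrt N)\},\qquad\Pi(t)=\prod_{\xi\in\Gamma}(t-\xi),
\]
so that $\#\Gamma\asymp R^2/N$.

Fix $\eta\in(0,1/2]$ and smooth radial probability densities $f_1,f_2$ on $\C$, supported in $\{1<|t|<2\}$ and $\{|t|<\eta\}$, respectively. Write $f_1-f_2=\Delta\chi_0$ with $\chi_0$ supported in $D(0,2)$. Fix also a smooth probability density $\chi_1$ supported in $\{|\zeta'|<1/8\}$, and set
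\[
\theta=\chi_1(\zeta')\sum_{\xi\in\Gamma}\chi_0(t-\xi)\,(dd^c|\zeta'|^2)^m .
\]
If $m=0$, everything involving $\zeta'$ is omitted. We have $\|\theta\|_{\cC^\alpha}\leq C(R^2/N)^{\alpha/2}$. Only the Laplacian in $\zeta_n$ contributes to $dd^c\theta$, so
\begin{gather*}
\langle\gamma-c_1(L,h),\theta\rangle=c_n\sum_{\xi\in\Gamma}\big(G_\xi+O(1)\big),\\
G_\xi=\iint\chi_1(\zeta')\,(f_1-f_2)(t)\,\log\widehat P(R\zeta',\xi+t)\,dV(t)\,dV(\zeta').
\end{gather*}
Here $|O(1)|\leq C_1$ for a constant $C_1$ independent of $\eta$ and $N$. Consequently, if the $G_\xi$ all have the same sign and $|G_\xi|\geq C_1+cN$, then
\begin{equation}\label{e:crit}
\cE_\alpha(a,A)\geq\frac{c\,N\,\#\Gamma}{A\,(R^2/N)^{\alpha/2}}\geq c\Big(\frac NA\Big)^{\alpha/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:sharp}\,(ii)]
Take $N=2$ and $\Phi=2\sum_{\xi\in\Gamma}\log\max\{|t-\xi|,\eta\}$. If $1<|t_0-\xi|<2$, then $\Phi$ is harmonic on $D(t_0,1/2)$, so $\widehat P(t_0)\leq4/\pi$. The polynomial $s=\Pi^2/(t-\xi)^2$ satisfies
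\[
|s|^2e^{-2\Phi}\leq\max\{|t-\xi|,\eta\}^{-4},
\]
with equality on $D(\xi,\eta)$. Hence $\widehat P\geq1/(2\pi\eta^2)$ on that disc. For a small fixed $\eta$ we get $G_\xi\leq-C_1-1$, and \eqref{e:crit} applies.
\end{proof}

\subsection{A dense smooth hypersurface}
From now on $m\geq1$.

\begin{Lemma}\label{L:F}
For large $R$ there is a polynomial $F$ on $\C^m$ of degree at most $CR^2$ such that $\psi=\log|F|-|z|^2$ has the following properties, with constants depending only on $m$.

(a) $\psi\leq0$ on $B(0,R)$.

(b) For $|y|\leq R$ and $s\geq0$, the set $\{\psi<-s\}\cap B(y,1)$ has volume at most $Ce^{-2s}$.

(c) If $m=1$, the set $Z$ of zeros of $F$ in $B(0,R)$ consists of simple zeros at mutual distances at least $2\sigma$, for a constant $\sigma\in(0,1/2)$. Moreover $e^{\psi(z)}\asymp\dist(z,Z)$ for $|z|\leq R/2$.
\end{Lemma}

\begin{proof}
On the torus $\C^m/\sqrt{3\pi/2}\,\Z[i]^m$, the form $dd^c|z|^2$ is the curvature of a product of bundles of degree $3$ on the factors. This bundle is very ample, so by Bertini's theorem it has a section vanishing transversally. The section lifts to an entire function $\Theta$ such that $|\Theta|e^{-|z|^2}$ is periodic and $d\Theta\neq0$ on $\{\Theta=0\}$. We normalize it by $|\Theta|e^{-|z|^2}\leq1/2$.

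For an entire function $f$ put $f_y(w)=f(y+w)e^{-2w\cdot\bar y-|y|^2}$, so that
\begin{equation}\label{e:shift}
|f_y(w)|\,e^{-|w|^2}=|f(y+w)|\,e^{-|y+w|^2}.
\end{equation}
Translating $y$ by a period multiplies $\Theta_y$ by a constant of modulus one. Hence on $B(0,3)$ the functions $\Theta_y$ are uniformly bounded and $|\Theta_y|+|d\Theta_y|\geq c$.

Let $F$ be the Taylor polynomial of $\Theta$ of degree $\lceil40R^2\rceil$. Cauchy's estimates on $B(0,4R)$ give $|F-\Theta|\leq e^{16R^2}2^{-40R^2}\leq e^{-R^2}$ on $B(0,2R)$. This proves (a). By \eqref{e:shift} it also shows that, for $R$ large and $|y|\leq R$, the $F_y$ are uniformly bounded on $B(0,3)$ and $|F_y|+|dF_y|\geq c/2$ on $B(0,2)$. Thus $F_y$ is a coordinate function, with uniform bounds, on a ball of fixed radius around each point of $B(0,1)$ where it is small. This gives (b). For $m=1$ it gives the separation of the zeros and $e^\psi\asymp\min\{1,\dist(\cdot,Z)\}$ on $B(0,R/2)$. Finally $\dist(\cdot,Z)$ is bounded on $B(0,R/2)$, by Rouch\'e's theorem applied near the periodic zeros of $\Theta$.
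\end{proof}

\subsection{The weight in dimension at least two}
Put $\delta=\ell^{-2}$, $\eta=1/2$, and
\[
M=\begin{cases}\ell^2&\text{if }m\geq2,\\ \log\ell&\text{if }m=1,\end{cases}
\qquad N=\lceil4\log_2M\rceil\geq4 .
\]
Let $q$ be the psh function equal to $|z|^2$ for $|z|\leq R$ and to $R^2+2R^2\log(|z|/R)$ for $|z|\geq R$. Define
\[
\Phi=\Big(1-\frac\delta2\Big)\log|F|+\frac\delta2\,q+
\max\Big\{N\log|\Pi|+\delta q,\ \max_{\xi\in\Gamma}N\log\Big|\frac{\Pi}{t-\xi}\Big|+\delta\log|F|\Big\}.
\]
This function is psh, and it has logarithmic growth with $d\leq CR^2$. For $|z|\leq R$ we have
\begin{equation}\label{e:weight}
|F\,\Pi^N|^2e^{-2\Phi}=e^{-2\delta|z|^2}\,e^{\delta\psi}\,\min\big\{1,\dist(t,\Gamma)^{2N}e^{-2\delta\psi}\big\}.
\end{equation}

In the next two lemmas $\xi\in\Gamma$ and $x=(y,t_0)$, where $|y|\leq R/8$ and $F(y)\neq0$. By \eqref{e:ell}, $U_x\subset\{|z|<R/4\}$. We use the functions
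\[
e_y(z)=e^{\delta(2z\cdot\bar y-|y|^2)},\qquad\varrho(z)=e^{\delta\psi(z)/N}\leq1,
\]
and note that $|e_y|^2e^{-2\delta|z|^2}=e^{-2\delta|z-y|^2}$.

\begin{Lemma}\label{L:out}
If $1<|t_0-\xi|<2$, then $\widehat P(x)\geq c\,\delta$ for $m\geq2$, and $\widehat P(x)\geq c\,e^{\psi(y)}\delta\log\ell$ for $m=1$.
\end{Lemma}

\begin{proof}
Let $g$ be a meromorphic function of $z$ such that $gF$ is entire, and consider the entire function $s=g\,e_yF\,\Pi^N/(t-\xi)^2$. Since $\dist(t,\Gamma)\leq|t-\xi|$ and
\[
\int_\C|t|^{-4}\min\{1,|t/\varrho|^{2N}\}\,dV(t)\leq2\pi\varrho^{-2}\leq2\pi e^{-\delta\psi/2},
\]
formula \eqref{e:weight} gives
\[
\widehat P(x)\geq c\,\frac{|g(y)|^2e^{\delta\psi(y)}}{I(g)},\qquad
I(g)=\int_{|z|<R/4}|g|^2e^{\delta\psi/2-2\delta|z-y|^2}\,dV .
\]

For $m\geq2$ take $g=e^{2z\cdot\bar y-|y|^2}/F$, so that $|g|^2=e^{-2\psi-2|z-y|^2}$. By Lemma \ref{L:F}\,(b), the integral of $e^{-(2-\delta/2)\psi}$ over a unit ball in $B(0,R)$ is at most $C/\delta$. Thus $I(g)\leq C/\delta$, while $|g(y)|^2e^{\delta\psi(y)}\geq1$.

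For $m=1$ take
\[
g(z)=\sum_{w\in Z,\ 1\leq|w-y|\leq\ell}\frac1{\overline{(y-w)}\,(z-w)}\,.
\]
By Lemma \ref{L:F}\,(a) and (c), $Z$ is separated and relatively dense in $B(0,R/2)$. So $g(y)=\sum|y-w|^{-2}\asymp\log\ell$. At a given $z$, the sum of the moduli of the terms with $|z-w|\geq\sigma$ is at most
\[
C\int_{D(y,2\ell)}\frac{dV(w)}{|y-w||z-w|}\leq C\log\Big(2+\frac\ell{|z-y|}\Big).
\]
These terms contribute at most $C\ell^2=C/\delta$ to $I(g)$. There is at most one other term at each $z$, and such terms contribute at most
\[
C\sum_w|y-w|^{-2}\int_{D(w,\sigma)}|z-w|^{-2+\delta/2}\,dV(z)\leq C\delta^{-1}\log\ell .
\]
Hence $I(g)\leq C\delta^{-1}\log\ell$, and the lemma follows since $\delta\psi\geq\psi$.
\end{proof}

\begin{Lemma}\label{L:in}
If $|t_0-\xi|\leq1/2$, then $\widehat P(x)\leq Ce^{-3\psi(y)}\delta^2$ for $m\geq2$, and $\widehat P(x)\leq Ce^{-3\psi(y)}\delta$ for $m=1$.
\end{Lemma}

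\begin{proof}
Let $s\in\cO(U_x)$ satisfy $\int_{U_x}|s|^2e^{-2\Phi}dV\leq1$. For large $\ell$, the ellipsoid $U_x$ contains $B(y,\ell)\times D(\xi,1)$. On this product write
\[
s=e_yF\Big(\frac\Pi{t-\xi}\Big)^N\sum_{k\geq0}g_k(z)(t-\xi)^k,
\]
where the functions $g_kF$ are holomorphic. By \eqref{e:weight},
\begin{equation}\label{e:tube}
|s|^2e^{-2\Phi}=\Big|\sum_kg_k(z)(t-\xi)^k\Big|^2\,
\frac{e^{-2\delta|z-y|^2}\,e^{\delta\psi}}{\max\{|t-\xi|,\varrho\}^{2N}}\,.
\end{equation}
Here $e^{-2\delta|z-y|^2}\geq e^{-2}$, and the denominator is at most $1$. Integrating over $|t-\xi|<1$ gives
\begin{equation}\label{e:all}
\int_{B(y,\ell)}|g_k|^2e^{\delta\psi}\,dV\leq C(k+1),\qquad k\geq0 .
\end{equation}
Integrating over $|t-\xi|<\varrho(z)$ instead gives
\[
\int_{B(y,\ell)}|g_k|^2\exp\Big(\Big(\frac{2(k+1)}N-1\Big)\delta\psi\Big)\,dV\leq C(k+1).
\]
If $k+1\leq N/2$, the exponential is at least $1$. Then $g_k$ is square integrable, so it has no poles, and the mean value inequality on $B(y,\ell)$ gives
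\begin{equation}\label{e:low}
|g_k(y)|^2\leq C(k+1)\,\delta^m,\qquad k+1\leq N/2 .
\end{equation}

For all $k$ we claim that
\begin{equation}\label{e:high}
|g_k(y)|^2\leq C(k+1)\,e^{-2\psi(y)}\,\nu,\qquad
\nu=\begin{cases}1&\text{if }m\geq2,\\ \delta\log\ell&\text{if }m=1.\end{cases}
\end{equation}
The holomorphic function $w\mapsto g_k(y+w)F_y(w)$ has modulus comparable to $(|g_k|e^\psi)(y+w)$ on the unit ball, by \eqref{e:shift}. Since $e^{2\psi}\leq e^{\delta\psi}$, the mean value inequality and \eqref{e:all} prove the claim for $m\geq2$.

Let $m=1$, and let $r_w$ be the residue of $g_k$ at $w\in Z\cap D(y,\ell/2)$. For $r<\sigma$, the mean of $|g_k|^2$ on the circle $|z-w|=r$ is at least $|r_w|^2r^{-2}$, and $e^{\delta\psi}\geq cr^\delta$ there. So \eqref{e:all} implies $\sum_w|r_w|^2\leq C(k+1)\delta$. Apply the residue theorem to $g_k(z)/(z-y)$ on the circles $|z-y|=r$, and average over $\ell/4<r<\ell/2$. We obtain
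\[
|g_k(y)|\leq\sum_w\frac{|r_w|}{|w-y|}+\frac C{\ell^2}\int_{D(y,\ell)}|g_k|\,dV .
\]
By Lemma \ref{L:F}, $\sum_w|w-y|^{-2}\leq C(e^{-2\psi(y)}+\log\ell)$ and $\int_{D(y,\ell)}e^{-\delta\psi}dV\leq C\ell^2$. The Cauchy-Schwarz inequality in both terms, with \eqref{e:all}, now proves \eqref{e:high}.

Finally, \eqref{e:tube}, \eqref{e:low} and \eqref{e:high} give
\[
|s(x)|^2e^{-2\Phi(x)}\leq e^{-\delta\psi(y)}\Big(\sum_k2^{-k}|g_k(y)|\Big)^2
\leq Ce^{-3\psi(y)}\big(\delta^m+2^{-N/2}\nu\big).
\]
Since $2^{-N/2}\leq M^{-2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}\,(iii) and (iv)]
By Lemmas \ref{L:out} and \ref{L:in}, for almost every $y\in B(0,R/8)$,
\[
\int(f_1-f_2)(t)\,\log\widehat P(y,\xi+t)\,dV(t)\geq\log M+4\psi(y)-C .
\]
By Lemma \ref{L:F}\,(b), the mean of $|\psi|$ over $B(0,R/8)$ is bounded. Hence $G_\xi\geq\log M-C\geq C_1+cN$ when $\ell$ is large, and \eqref{e:crit} applies. Since $N\asymp\Lambda$ for $n\geq3$ and $N\asymp\log\Lambda$ for $n=2$, the proof is complete.
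\end{proof}

\begin{Remark}\label{R:smooth}
If $X$ is a projective manifold, we may take $H$ ample and $h_0$ smooth. The weights on $H^d$ from Lemma \ref{L:transfer} are then decreasing limits of weights of smooth semipositive metrics \cite{D92,BK}. By Lemma \ref{L:reg}, Theorem \ref{T:sharp} remains true if only smooth metrics are allowed in $\cL(a,A)$.
\end{Remark}

\section{Zeros of holomorphic sections}\label{S:zeros}

Let $\sigma_p$ be uniformly distributed on the unit sphere of $H^0_{(2)}(X,L_p)$, and let $[\sigma_p=0]$ be its current of zeros. Almost sure equidistribution is proved in \cite[Theorem 4.1]{CMM} under the hypotheses of that paper and $\sum A_p^{-2}<\infty$. Our estimates, with a standard exponential bound (cf.\ \cite{ShZ99,DS06}), give the following.

\begin{Theorem}\label{T:zeros}
Assume (A)-(B) with $a_p\geq a_0$, and let $0<\alpha\leq2$. For every $t>0$, with probability at least $1-3e^{-t}$,
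\[
\frac1{A_p}\big\|[\sigma_p=0]-c_1(L_p,h_p)\big\|_{-\alpha}\leq C_\alpha\Big(\frac{\Lambda_p+t}{A_p}\Big)^{\alpha/2}.
\]
If $n=1$ and $\alpha<2$, one can replace $\Lambda_p$ by $1$. If $\sum_pe^{-\varepsilon A_p}<\infty$ for all $\varepsilon>0$, the left side tends to $0$ almost surely. Moreover, Theorem \ref{T:sharp} holds with $\|\gamma-c_1(L,h)\|_{-\alpha}$ replaced by the expectation of $\|[\sigma=0]-c_1(L,h)\|_{-\alpha}$.
\end{Theorem}

\begin{proof}
The law of the zero divisor is unchanged if $\sigma$ is a standard complex Gaussian vector. Put $v=\log(|\sigma|_h^2/P)\circ\mu$. For almost every $x$, the variable $e^{v(x)}$ is exponential with mean $1$. So $e^{|v(x)|/2}$ has expectation at most $\int_0^\infty(s^{1/2}+s^{-1/2})e^{-s}ds<3$. By the inequalities of Jensen and Markov, $\int|v|\,\Omega^n\leq2t\int\Omega^n$ with probability at least $1-3e^{-t}$. On this event, the Poincar\'e-Lelong formula and Lemmas \ref{L:mass} and \ref{L:interp} give
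\[
\|[\sigma=0]-\gamma\|_{-\alpha}\leq CA^{1-\alpha/2}t^{\alpha/2}.
\]
The first two assertions follow from Theorems \ref{T:upper} and \ref{T:curve}. The third follows from the Borel-Cantelli lemma with $t=\varepsilon A_p$.

The expectation of $v(x)$ does not depend on $x$, so that of $[\sigma=0]$ is $\gamma$. By convexity of the norm and the tail bound above,
\[
0\leq\mathbb E\,\|[\sigma=0]-c_1(L,h)\|_{-\alpha}-\|\gamma-c_1(L,h)\|_{-\alpha}\leq CA^{1-\alpha/2}.
\]
For $\alpha>2$ the same holds with right side $C$. This proves the last assertion.
\end{proof}

\end{document}
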